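\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Truthful Metric Matching Without Money:\\ Constant Factors for Independent Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In metric matching, $n$ agents with private locations are assigned to $n$ facilities so as to minimize the total distance. Without payments and without extra capacity, the best approximation factor known for a truthful mechanism is $n$.

We introduce Detour, a method that replaces arbitrary prices by a menu of two-point lotteries, and use it to obtain constant factors when the agents are independent. In every metric space and for every discrete product prior, there is a Bayesian truthful mechanism with factor $2+\sqrt2$, and no factor below $3$ is possible. For i.i.d.\ agents, a constant factor is attained in dominant strategies, in polynomial time and without knowing the distribution. On worst-case inputs, the latter mechanism has factor $2+\sqrt2$ up to an additive term that depends only on the facilities.
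\end{abstract}

\section{Introduction}

Let $(X,d)$ be a metric space containing a set $F$ of $n$ facilities, each of which can serve one agent.\footnote{Several facilities may share a point, which models larger capacities. We write $d(x,j)$ for the distance from $x$ to the location of facility $j$.} For a profile $a=(a_1,\ldots,a_n)\in X^n$ of agent locations, the \emph{metric matching} (or \emph{facility assignment}) problem asks for a bijection $\pi:[n]\to F$ attaining
\begin{equation}\label{eq:opt}
\OPT(a)=\min_{\pi}\sum_{i=1}^n d(a_i,\pi(i)).
\end{equation}
The problem models the assignment of children to schools, patients to doctors and cars to parking spots. In these applications the facilities are public, but the point an agent wants to be close to is private, and charging money is often not an option. A \emph{mechanism} therefore maps reported locations to a random matching and collects no payments. It is \emph{truthful} if no agent can reduce her expected distance by misreporting, whatever the others report. When the locations are drawn from a known prior, it is \emph{Bayesian truthful} if the same holds in expectation over the locations of the others, who report truthfully.

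Two features make truthfulness difficult here. First, the optimal matching is manipulable, and the standard remedy is to charge each agent for the harm she causes to the others. Second, the usual substitute for a charge, which is to withhold part of the allocation, is unavailable. Every agent must be served and every facility is needed, so sending one agent far away displaces another. Truthful mechanisms with a constant approximation factor have been known only when the mechanism gets more capacity than the optimum it is compared with~\cite{CFF16}.

In this work we ask whether the extra capacity is necessary, and show that it is not when the agents' locations are independent. We make no assumption on the metric space, and the incentive constraints hold exactly.

\subsection{Prior work}

Caragiannis et al.~\cite{CFF16} introduced truthful facility assignment and analyzed Serial Dictatorship, in which the agents take turns picking their nearest free facility. Its approximation factor is $2^n-1$. With a uniformly random order, the factor is at most $n$ and at least $n^{\Omega(1)}$. If all capacities are multiplied by an integer $g\geq3$, the factor of Serial Dictatorship drops to $g/(g-2)$. Their work leaves open whether any truthful mechanism achieves a constant with the original capacities. We know of no published bound better than $n$, even for Bayesian truthfulness with independent agents. A related line of work~\cite{ACR23,CHH26} studies mechanisms that see only rankings. There a factor of $\Omega(\log n)$ is unavoidable even without incentives~\cite{ACR23}. Our mechanisms use the reported locations.

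Much more is known about serving agents one at a time when incentives are ignored. Raghvendra~\cite{Rag16} gave an $O(\log n)$-competitive online algorithm for random arrival order. For i.i.d.\ arrivals, Gupta et al.~\cite{GGPW19} introduced the Fair-Bias algorithm, which was recently shown to be $O(1)$-competitive in every metric space~\cite{FMV26,FK26}; see also~\cite{Con26}. Cohen et al.~\cite{CEFJ15} studied how to steer selfish agents in online matching by posting prices, and Banihashem et al.~\cite{BHK24} converted Bayesian online allocation algorithms into pricing mechanisms. Both rely on money.

Money also underlies the black-box reductions from Bayesian mechanism design to algorithm design~\cite{HL10,HKM11,BH11}. These replace each report by a random \emph{surrogate} with the same distribution, and use payments to make the replacement truthful. We adopt their surrogate framework. Degrading service in place of a payment is an established idea too~\cite{HR08,CGG13}, as is allocation by lotteries~\cite{HZ79,BM01,AS16}. Our contribution is a way to simulate prices with a constant loss, using nothing but the facilities that are being allocated.

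\subsection{Our results}

\paragraph{Detour.}
Suppose that a planner attaches a price to every facility, and would like an agent to minimize distance plus price. The agent pays nothing, so she cares only about distance. We offer her a menu with one lottery per facility. If the facility is overpriced, its lottery sends her with some probability on a \emph{detour} to a cheaper one. Whatever her location, the lottery she likes best does as well as the planner's choice, up to a factor
\[
c=2+\sqrt2<3.42
\]
on the distance and \emph{with no loss on the price}. Because prices suffer no loss, they can be used as Lagrange multipliers or as continuation costs, and the factor $c$ does not compound.

\paragraph{Theoretical results.}
We apply this in two settings.
\begin{itemize}
\item \textit{Worst-case analysis:} We give a truthful polynomial-time mechanism whose expected cost on every profile is at most $c\cdot\OPT(a)+O(R(F))$. Here $R(F)$ is the expected optimal cost when $n$ agents are sampled independently from the facility locations. We also show that every profile has an envy-free random matching of cost at most $c\cdot\OPT(a)$.
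\item \textit{Random model:} The same mechanism is an $O(1)$-approximation for every i.i.d.\ distribution. For any known discrete product prior we give a Bayesian truthful $c$-approximation. This follows from a payment-free black-box reduction, which applies under arbitrary constraints on the assignment. In dominant strategies, product priors admit an $O(\log n)$-approximation. Finally, none of the three guarantees with factor $c$ can hold with a factor below $3$.
\end{itemize}

\paragraph{What remains open.}
These results determine the order of the best approximation factor for Bayesian truthfulness with independent agents, for dominant strategies with i.i.d.\ agents, and for envy-freeness. We do not obtain a constant factor on worst-case profiles without the additive term. We also leave the gap between $3$ and $2+\sqrt2$.

\section{Preliminaries: Fair-Bias}\label{sec:prelim}

In this section we fix notation and recall the online algorithm from which we take our prices.

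\paragraph{Lotteries and transport.}
A \emph{lottery} is a distribution $b$ over facilities. We extend distances and prices to lotteries linearly, so that $d(x,b)=\E_{j\sim b}\,d(x,j)$ and $P(b)=\E_{j\sim b}\,P(j)$. The point mass at $j$ is $\delta_j$, and the uniform distribution on $S$ is $U_S$. We abbreviate $S\setminus\{j\}$ to $S-j$. For distributions $\mu,\nu$, the Wasserstein distance $W_1(\mu,\nu)$ is the least expected distance in a coupling of $\mu$ and $\nu$. Whenever a prior is not finitely supported, we assume that $X$ is separable and that the prior is Borel with finite first moment.

Let
\[
R(F)=\E\,[\OPT(u_1,\ldots,u_n)],\qquad u_1,\ldots,u_n\text{ i.i.d.\ from }U_F .
\]
For example, if $F$ has diameter $\Delta$ and occupies $m$ distinct points, then $R(F)\leq\Delta\sqrt{mn}$. Indeed, at a point with $n_p$ facilities, the number of agents differs from $n_p$ by at most $\sqrt{n_p}$ in expectation.

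\paragraph{Fair-Bias.}
The algorithm of~\cite{GGPW19} serves requests drawn i.i.d.\ from $U_F$. When the set of free facilities is $S$, it computes an optimal coupling of $U_F$ and $U_S$, and assigns the request according to that coupling. The step costs $W_1(U_F,U_S)$ in expectation and uses up a uniformly random element of $S$. Hence the expected cost of finishing from $S$ satisfies $V(\emptyset)=0$ and
\begin{equation}\label{eq:rec}
V(S)=W_1(U_F,U_S)+\E_{j\sim U_S}\,V(S-j).
\end{equation}
Unrolling the recursion gives
\begin{equation}\label{eq:V}
V(S)=\sum_{k=1}^{|S|}\E\,[W_1(U_F,U_{T_k})],
\end{equation}
where $T_k$ is a uniformly random $k$-subset of $S$. The competitive ratio of Fair-Bias is a constant, which in our notation reads as follows.\footnote{Both sides are continuous in the distances, so the statement extends from distinct to co-located facilities.}

\begin{theorem}[\cite{FMV26,FK26}]\label{thm:fb}
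There is an absolute constant $\beta$ such that $V(F)\leq\beta R(F)$ for every set $F$ of facilities in every metric space.
\end{theorem}

Fair-Bias is not truthful. The coupling may send one location to a distant facility while sending its neighbor to a nearby one.

\section{Detour}\label{sec:detour}

\paragraph{The menu.}
Let $S$ be a finite nonempty set of facilities, and let $P:S\to\R$ be arbitrary prices. Set $\alpha=1+\sqrt2$, so that $c=1+\alpha$. Define the $1$-Lipschitz function
\[
f(x)=\min_{j\in S}\ \bigl(d(x,j)+P(j)\bigr),\qquad x\in X.
\]
For $j\in S$, let $j'$ be a facility attaining the minimum in $f(j)$, with $j'=j$ whenever $j$ attains it. The amount by which $j$ is overpriced is $s_j=P(j)-f(j)\geq0$. The \emph{Detour menu} of $P$ consists of the lotteries
\[
b_j=(1-q_j)\,\delta_j+q_j\,\delta_{j'},\qquad\text{where}\qquad
q_j=\begin{cases}\dfrac{s_j}{\alpha\, d(j,j')}&\text{if }s_j<\alpha\, d(j,j'),\\[2ex] 1&\text{otherwise.}\end{cases}
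\]
Everything else in the paper rests on the next lemma. The proofs of all our statements are in the appendix.

\begin{lemma}[Lotteries simulate prices]\label{lem:menu}
Let $x\in X$, and let $b$ be any lottery in the Detour menu that minimizes $d(x,b)$. Then
\[
d(x,b)+P(b)\ \leq\ \min_{j\in S}\ \bigl(c\cdot d(x,j)+P(j)\bigr).
\]
\end{lemma}

It would not suffice to close the overpriced facilities. Consider facilities on the line at $0$, $1$ and $1.9$, with prices $0$, $1.1$ and $1.8$. Only the middle one is overpriced. If it is closed, an agent standing on it moves to $1.9$. Her distance plus price is then $2.7$, whereas the lemma promises $1.1$. The detour probability must be small enough to keep such an agent from fleeing, and large enough to offset the price when the facility attracts agents from elsewhere.

\paragraph{The mechanism.}
The \emph{Detour mechanism} serves the agents in uniformly random order. When the set of free facilities is $S$, it proceeds as follows.
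\begin{enumerate}
\item For each $j\in S$, it computes an estimate $\widetilde V(S-j)$ of $V(S-j)$. To do so it draws $n^8$ independent random orderings of $S-j$, and averages $\sum_kW_1(U_F,U_{T_k})$ over them, where $T_k$ consists of the first $k$ elements.
\item It builds the Detour menu of the prices $P(j)=c\cdot\widetilde V(S-j)$.
\item It selects a lottery $b$ in the menu that minimizes $d(x,b)$, where $x$ is the current agent's report, and assigns her a facility drawn from $b$.
\end{enumerate}

\begin{lemma}\label{lem:truthful}
The Detour mechanism is truthful, and runs in time polynomial in $n$.\footnote{We count arithmetic operations on distances at unit cost.}
\end{lemma}

The mechanism uses no prior. We first analyze it on arbitrary profiles, and then turn to random ones.

\subsection{Worst-case bounds}

We write $\cost(a)$ for the expected total distance of a mechanism when the agents truthfully report $a$.

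\begin{theorem}[Detour upper bound]\label{thm:worst}
On every profile $a$, the Detour mechanism satisfies
\[
\cost(a)\ \leq\ c\cdot\OPT(a)+4c\cdot V(F)\ =\ (2+\sqrt2)\,\OPT(a)+O(R(F)).
\]
\end{theorem}

The additive term disappears if we ask for fairness in place of truthfulness. A random matching is \emph{envy-free} if no agent is closer, in expectation, to another agent's facility than to her own. We prove a statement about general distributions, which we will also need for the Bayesian reduction.

\begin{theorem}[Envy-free transport]\label{thm:ef}
Let $\mu$ be a distribution on a finite set $A$ of agents, and $\nu$ a distribution on a finite set $S$ of facilities, all located in a metric space. There are lotteries $(y_i)_{i\in A}$ over $S$ such that
\begin{enumerate}
\item[(i)] $\sum_i\mu(i)\,y_i=\nu$;
\item[(ii)] $d(i,y_i)\leq d(i,y_{i'})$ for all $i,i'\in A$;
\item[(iii)] $\sum_i\mu(i)\,d(i,y_i)\leq c\cdot W_1(\mu,\nu)$.
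\end{enumerate}
They can be found by a linear program of polynomial size. In particular, every profile $a$ has an envy-free random matching of expected cost at most $c\cdot\OPT(a)$.
\end{theorem}

\subsection{Random model}

Now let the locations $a_1,\ldots,a_n$ be drawn independently from distributions $D_1,\ldots,D_n$. The approximation factor of a mechanism is $\E[\cost(a)]/\E[\OPT(a)]$. When the distributions are identical, sampling noise already forces the optimum to pay for the additive term in Theorem~\ref{thm:worst}.

\begin{theorem}[Identical agents]\label{thm:iid}
For every distribution $D$, the Detour mechanism has approximation factor at most $c(1+8\beta)=O(1)$ when $D_1=\cdots=D_n=D$.
\end{theorem}

For different distributions the optimum can be much smaller than $R(F)$, and we let the mechanism depend on the prior. The following reduction places no restriction on the number of facilities or on the feasible assignments.

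\begin{theorem}[Black-box reduction without money]\label{thm:bic}
Let $D_1,\ldots,D_n$ be finitely supported, and let $\mathcal A$ be any randomized algorithm that maps a profile to an assignment of the agents to a finite set of facilities. There is a Bayesian truthful mechanism that outputs only assignments that $\mathcal A$ can output, and that satisfies the following under truthful reporting.
\begin{enumerate}
\item[(i)] Its output has the same distribution as the output of $\mathcal A$.
\item[(ii)] The expected distance of every agent is at most $c$ times her expected distance under $\mathcal A$.
\end{enumerate}
In particular, metric matching has a Bayesian truthful mechanism with approximation factor $2+\sqrt2$.
\end{theorem}

By (i), any expected cost that depends on the assignment alone is unchanged. So the theorem also applies to capacitated facility location with opening costs, as long as each agent must use the facility she is assigned. The reduction is efficient once we know the distribution of each agent's facility under $\mathcal A$, conditioned on her location. We make no claim about the time needed to compute these distributions.

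Next, we show that an \emph{online} algorithm can be made truthful in dominant strategies. Here too we make no claim about running time.

\begin{theorem}[Online reduction without money]\label{thm:online}
For any $D_1,\ldots,D_n$ and any arrival order, there is a truthful mechanism that serves each agent on arrival, and whose expected cost is at most $c$ times that of the best online algorithm. Consequently, every product prior admits a truthful mechanism with approximation factor $O(\log n)$.
\end{theorem}

Finally, the constant $c$ is not far from optimal.

\begin{theorem}[Lower bound]\label{thm:lb}
For every $\eps>0$ there are facilities $F$ on the real line and a two-point distribution $D$ with the following properties.
\begin{enumerate}
\item[(i)] For agents drawn i.i.d.\ from $D$, every Bayesian truthful mechanism has approximation factor at least $3-\eps$, and $R(F)\leq\eps\cdot\E[\OPT(a)]$.
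\item[(ii)] On some profile $a$, every envy-free random matching costs at least $(3-\eps)\,\OPT(a)$.
\end{enumerate}
\end{theorem}

Every truthful mechanism is Bayesian truthful. So (i) also shows that the coefficient of $\OPT(a)$ in Theorem~\ref{thm:worst} cannot be reduced below $3$, whatever constant multiplies $R(F)$.

\appendix

\section{Proofs}

\subsection{The Detour Menu}

\begin{proof}[Proof of Lemma~\ref{lem:menu}]
We first observe that for every $j\in S$,
\begin{equation}\label{eq:source}
f(j')=P(j')\qquad\text{and}\qquad b_{j'}=\delta_{j'}.
\end{equation}
Indeed, $f$ is $1$-Lipschitz, so $f(j')\geq f(j)-d(j,j')=P(j')$, and the reverse inequality holds by the definition of $f$. Thus $j'$ attains the minimum in $f(j')$. Our tie-breaking rule then gives $(j')'=j'$, and so $b_{j'}=\delta_{j'}$.

Let $b=b_k$ be the chosen lottery, and let $C=d(x,b_k)$. We bound its distance and its price separately.

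\medskip\noindent\textbf{Distance.}
In both cases of the definition of $q_j$ we have $q_j\,d(j,j')\leq s_j/\alpha$. Hence for every $j\in S$,
\begin{equation}\label{eq:dist}
C\ \leq\ d(x,b_j)\ \leq\ d(x,j)+q_j\,d(j,j')\ \leq\ d(x,j)+s_j/\alpha .
\end{equation}

\medskip\noindent\textbf{Price.}
We claim that
\begin{equation}\label{eq:price}
P(b_k)\ \leq\ f(x)+\sqrt2\,C .
\end{equation}
Write $q=q_k$, $r=d(x,k)$, $e=d(x,k')$ and $L=d(k,k')$, so that $C=(1-q)r+qe$.

If $q=1$, then \eqref{eq:source} gives $P(b_k)=f(k')\leq f(x)+e=f(x)+C$, and \eqref{eq:price} follows.

Suppose that $q<1$. By \eqref{eq:source}, the lottery $\delta_{k'}$ is in the menu, so $C\leq e$. It follows that
\begin{equation}\label{eq:order}
r\leq C\leq e .
\end{equation}
We have $P(k)=f(k)+s_k=f(k)+\alpha qL$ and $P(k')=f(k)-L$. Using $\alpha-1=\sqrt2$ and $f(k)\leq f(x)+r$,
\[
P(b_k)=f(k)+(1-q)\alpha qL-qL\ \leq\ f(x)+r+qL\,(\sqrt2-\alpha q).
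\]
If $\alpha q\geq\sqrt2$, the last term is at most zero, and \eqref{eq:price} follows from $r\leq C$. Otherwise,
\begin{align*}
f(x)+\sqrt2\,C-P(b_k)
&\geq\sqrt2\,\bigl((1-q)r+qe\bigr)-r-q(r+e)(\sqrt2-\alpha q) && \text{$L\leq r+e$}\\
&=(\sqrt2-1)\,r-2\sqrt2\,qr+\alpha q^2(r+e)\\
&\geq r\,\bigl(1/\alpha-2\sqrt2\,q+2\alpha q^2\bigr) && \text{\eqref{eq:order} and $\sqrt2-1=1/\alpha$}\\
&=\frac r\alpha\,\bigl(1-\sqrt2\,\alpha q\bigr)^2\ \geq\ 0 .
\end{align*}
This proves \eqref{eq:price}.

\medskip\noindent\textbf{Combining the bounds.}
For every $j\in S$,
\begin{align*}
C+P(b_k)&\leq f(x)+\alpha C && \text{\eqref{eq:price}}\\
&\leq f(j)+d(x,j)+\alpha C && \text{$f$ is $1$-Lipschitz}\\
&\leq f(j)+s_j+(1+\alpha)\,d(x,j) && \text{\eqref{eq:dist}}\\
&=P(j)+c\cdot d(x,j). && \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:truthful}]
Fix an agent, the order, the reports of the others, and all random choices made before her facility is drawn. Her menu is then determined and does not depend on her report. Any report gives her some lottery in this menu, and the true report gives her a best one. Later steps do not change her facility. Thus the mechanism is truthful.

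The mechanism solves polynomially many transportation problems of size at most $n\times n$. Each menu takes a further $O(n^2)$ operations to build.
\end{proof}

\subsection{Worst-Case Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
For a nonempty $S\subseteq F$, let $G_S(x)=\min_{j\in S}\bigl(d(x,j)+V(S-j)\bigr)$. Let $\mu$ be any finitely supported distribution on $X$, and let $(x,j)$ be drawn from an optimal coupling of $\mu$ and $U_S$. Then
\begin{align}
\E_{x\sim\mu}\,G_S(x)&\leq W_1(\mu,U_S)+\E_{j\sim U_S}V(S-j)\notag\\
&=W_1(\mu,U_S)-W_1(U_F,U_S)+V(S) && \text{\eqref{eq:rec}}\notag\\
&\leq W_1(\mu,U_F)+V(S). && \text{triangle inequality}\label{eq:G}
\end{align}

Just before step $t$, let $S_t$ be the set of free facilities and $I_t$ the set of unserved agents. Let $\mu_t$ be the distribution of $a_i$ for a uniformly random $i\in I_t$. Let $i_t$ be the agent served in step $t$, and $\ell_t$ her distance to the facility she receives. Finally, let
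\[
\eta_t=\max_{j\in S_t}\ \bigl|\widetilde V(S_t-j)-V(S_t-j)\bigr|
\]
be the largest estimation error in that step.

Condition on everything that precedes the draw of the facility in step $t$. Applying Lemma~\ref{lem:menu}, and replacing $\widetilde V$ by $V$ on both sides, we see that the conditional expectation of $\ell_t+c\,V(S_{t+1})$ is at most $c\,G_{S_t}(a_{i_t})+2c\,\eta_t$. Given $S_t$ and $I_t$, the agent $i_t$ is uniform in $I_t$. So by \eqref{eq:G},
\[
\E[\ell_t]+c\,\E[V(S_{t+1})]\ \leq\ c\,\E[V(S_t)]+c\,\E[W_1(\mu_t,U_F)]+2c\,\E[\eta_t].
\]
We sum over $t$. Since $S_1=F$ and $S_{n+1}=\emptyset$,
\begin{equation}\label{eq:sum}
\cost(a)\ \leq\ c\,V(F)+c\sum_{t=1}^n\E[W_1(\mu_t,U_F)]+2c\sum_{t=1}^n\E[\eta_t].
\end{equation}

To bound the first sum, fix an optimal matching $\pi$ for $a$. It couples $\mu_t$ with $U_{\pi(I_t)}$, so
\[
W_1(\mu_t,U_F)\ \leq\ \frac1{|I_t|}\sum_{i\in I_t}d(a_i,\pi(i))+W_1(U_{\pi(I_t)},U_F).
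\]
The set $I_t$ is a uniformly random set of $n-t+1$ agents. Hence the first term has expectation $\OPT(a)/n$, and $\pi(I_t)$ is a uniformly random subset of $F$ of size $n-t+1$. By \eqref{eq:V}, the first sum in \eqref{eq:sum} is at most $\OPT(a)+V(F)$.

To bound the second sum, let $\Delta$ be the diameter of $F$. By \eqref{eq:V}, each estimate is an average of $n^8$ independent unbiased samples, and each sample lies in $[0,n\Delta]$. So its expected absolute error is at most $\Delta/n^3$. There are at most $n$ estimates in a step, which gives $\E[\eta_t]\leq\Delta/n^2$. On the other hand, the distances from any facility to the two ends of a diameter add up to at least $\Delta$. Thus $W_1(U_F,\delta_j)\geq\Delta/n$ for every $j$, and the term $k=1$ of \eqref{eq:V} shows that $V(F)\geq\Delta/n$. Therefore $\sum_t\E[\eta_t]\leq V(F)$.

Substituting in \eqref{eq:sum} gives $\cost(a)\leq c\,\OPT(a)+4c\,V(F)$, and Theorem~\ref{thm:fb} completes the proof.
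\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
Let $\mathcal E$ be the polytope of all families $y=(y_i)_{i\in A}$ of lotteries that satisfy (ii). Consider the linear program that minimizes $\sum_i\mu(i)\,d(i,y_i)$ over $y\in\mathcal E$, subject to (i). It is feasible, since we may take $y_i=\nu$ for all $i$. Let $\mathrm{LP}$ be its value. By linear programming duality, there are multipliers $P:S\to\R$ for the constraints (i) such that
\[
\mathrm{LP}=\min_{y\in\mathcal E}\ \sum_{i}\mu(i)\bigl(d(i,y_i)+P(y_i)\bigr)-P(\nu).
\]
Give each agent $i$ a lottery $\hat y_i$ that she likes best in the Detour menu of $P$. All agents choose from the same menu, so $\hat y\in\mathcal E$. Let $\tau$ be an optimal coupling of $\mu$ and $\nu$. Then
\begin{align*}
\mathrm{LP}&\leq\sum_{i,j}\tau(i,j)\bigl(d(i,\hat y_i)+P(\hat y_i)\bigr)-P(\nu) && \text{$\tau$ has first marginal $\mu$}\\
&\leq\sum_{i,j}\tau(i,j)\bigl(c\cdot d(i,j)+P(j)\bigr)-P(\nu) && \text{Lemma~\ref{lem:menu}}\\
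&=c\cdot W_1(\mu,\nu). && \text{$\tau$ has second marginal $\nu$}
\end{align*}
So an optimal solution of the program satisfies (i), (ii) and (iii).

For the last claim, take $\mu$ and $\nu$ uniform on the $n$ agents and the $n$ facilities, so that $W_1(\mu,\nu)=\OPT(a)/n$. By (i), the matrix with rows $y_i$ is doubly stochastic. By the Birkhoff--von Neumann theorem, its rows are the marginals of a random matching.
\end{proof}

\subsection{Random Model Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Let $O=\E[\OPT(a)]$. Draw $a$ from $D^n$, take an optimal matching $\pi$, and pick a uniformly random agent $i$. The pair $(a_i,\pi(i))$ is a coupling of $D$ and $U_F$ with expected distance $O/n$.

Let $(x_1,u_1),\ldots,(x_n,u_n)$ be independent copies of this pair. The triangle inequality gives $\OPT(u)\leq\OPT(x)+\sum_id(x_i,u_i)$. Taking expectations, $R(F)\leq2O$. By Theorems~\ref{thm:worst} and~\ref{thm:fb},
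\[
\E[\cost(a)]\ \leq\ c\,O+4c\beta R(F)\ \leq\ c(1+8\beta)\,O.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bic}]
As in~\cite{HKM11,BH11}, we replace each report by a surrogate. The role of their payments is played by Theorem~\ref{thm:ef}, which we apply in a space whose points are lotteries.

\medskip\noindent\textbf{Surrogates.}
Fix an agent $i$, and let $A_i$ be the support of $D_i$. For $s\in A_i$, let $z_s$ be the distribution of the location of her facility under $\mathcal A$, when her input is $s$ and the other inputs are drawn from their priors. Her expected distance under $\mathcal A$ is
\[
O_i=\sum_{s\in A_i}D_i(s)\,d(s,z_s).
\]

Let $\mathcal X$ be the metric space of finitely supported distributions on $X$, with the metric $W_1$. Note that $W_1(\delta_x,z)=d(x,z)$ for all $x\in X$ and $z\in\mathcal X$. Consider the instance of Theorem~\ref{thm:ef} in $\mathcal X$ that has, for each $s\in A_i$, an agent of mass $D_i(s)$ located at $\delta_s$ and a facility of mass $D_i(s)$ located at $z_s$. Matching agent $s$ to facility $s$ is a coupling of cost $O_i$. For $x\in X$ and a distribution $\sigma$ on $A_i$, write
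\[
h_i(x,\sigma)=\E_{s\sim\sigma}\,d(x,z_s).
\]
The theorem gives distributions $\sigma_i(x)$ on $A_i$, one for each $x\in A_i$, such that
\begin{align}
&\textstyle\sum_{x\in A_i}D_i(x)\,\sigma_i(x)=D_i,\label{eq:s1}\\
&h_i(x,\sigma_i(x))\leq h_i(x,\sigma_i(x'))\quad\text{for all }x,x'\in A_i,\label{eq:s2}\\
&\textstyle\sum_{x\in A_i}D_i(x)\,h_i(x,\sigma_i(x))\leq c\,O_i .\label{eq:s3}
\end{align}
For $x\notin A_i$, let $\sigma_i(x)$ be a member of $\{\sigma_i(x'):x'\in A_i\}$ that minimizes $h_i(x,\cdot)$. Then \eqref{eq:s2} holds for all $x,x'\in X$.

\medskip\noindent\textbf{The mechanism.}
On reports $x_1,\ldots,x_n$, draw $s_i\sim\sigma_i(x_i)$ independently for each $i$, and output $\mathcal A(s_1,\ldots,s_n)$.

By \eqref{eq:s1}, the surrogates of truthful agents are independent and are distributed according to their priors. This proves (i). It also shows that if the others are truthful, and agent $i$ is located at $x$ and reports $x'$, then her expected distance is $h_i(x,\sigma_i(x'))$. Hence \eqref{eq:s2} gives Bayesian truthfulness, and \eqref{eq:s3} gives (ii). For the last claim, let $\mathcal A$ compute an optimal matching.
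\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Number the agents in order of arrival. Set $V_n(\emptyset)=0$, and for $|S|=n-t+1$ set
\[
V_{t-1}(S)=\E_{x\sim D_t}\ \min_{j\in S}\ \bigl(d(x,j)+V_t(S-j)\bigr).
\]
Since the locations are independent, backward induction shows that $V_0(F)$ is the expected cost of the best online algorithm.

When agent $t$ arrives and the free set is $S_t$, give her a best lottery in the Detour menu of the prices $P(j)=c\,V_t(S_t-j)$. This is truthful, by the argument of Lemma~\ref{lem:truthful}. Let $\ell_t$ be her distance. Her location is independent of $S_t$, so Lemma~\ref{lem:menu} gives
\[
\E[\ell_t]+c\,\E[V_t(S_{t+1})]\ \leq\ c\,\E[V_{t-1}(S_t)].
\]
Summing over $t$, the expected cost is at most $c\,V_0(F)$.

For the second claim we use the result of~\cite{Rag16}: there is an online algorithm whose expected cost is $O(\log n)\cdot\OPT(a)$ on every profile $a$ presented in uniformly random order. Averaging over $a$, there is a fixed order in which its expected cost is $O(\log n)\cdot\E[\OPT(a)]$. Apply the first claim to that order.
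\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\gamma=1/m$ for a large integer $m$, and let $n$ be a multiple of $m$. Place $\gamma n$ facilities at $0$ and $(1-\gamma)n$ facilities at $2$. Let $D$ put mass $\gamma$ at $1+\gamma$ and mass $1-\gamma$ at $2$.

\medskip\noindent\textbf{Bayesian truthfulness.}
Let $u_i$ and $v_i$ be the probabilities that agent $i$ is assigned to the point $2$ when she reports $1+\gamma$ and $2$, respectively, and the others are truthful. An agent at $1+\gamma$ strictly prefers $2$ to $0$, so $u_i\geq v_i$. Exactly $(1-\gamma)n$ agents are assigned to $2$, and hence
\[
\sum_iv_i\ \leq\ \sum_i\bigl(\gamma u_i+(1-\gamma)v_i\bigr)=(1-\gamma)n .
\]
An agent at $1+\gamma$ always travels at least $1-\gamma$. Therefore
\[
\E[\cost(a)]\ \geq\ \gamma n(1-\gamma)+2(1-\gamma)\sum_i(1-v_i)\ \geq\ 3\gamma(1-\gamma)n .
\]

Let $K\sim\mathrm{Bin}(n,\gamma)$ be the number of agents at $1+\gamma$, so that $\E|K-\gamma n|\leq\sqrt{\gamma n}$. Filling the facilities at $0$ with these agents first shows that $\OPT(a)\leq(1+\gamma)K+2|K-\gamma n|$. Thus
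\[
\gamma(1-\gamma)n\ \leq\ \E[\OPT(a)]\ \leq\ \gamma(1+\gamma)n+2\sqrt{\gamma n}.
\]
Likewise $R(F)=2\,\E|K-\gamma n|\leq2\sqrt{\gamma n}$. Taking $m$ large, and then $n$ large, proves (i).

\medskip\noindent\textbf{Envy-freeness.}
Take the profile with exactly $\gamma n$ agents at $1+\gamma$ and the rest at $2$. Its optimal cost is at most $\gamma(1+\gamma)n$. In an envy-free random matching, each agent at $1+\gamma$ is assigned to $2$ with at least the probability of each agent at $2$. The average of these probabilities over all agents is $1-\gamma$, so their average over the agents at $2$ is at most $1-\gamma$. The expected cost is therefore at least $\gamma n(1-\gamma)+2\gamma(1-\gamma)n=3\gamma(1-\gamma)n$, which proves (ii).
\end{proof}

\end{document}
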